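\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\fg}{\mathfrak{g}^\vee}
\newcommand{\St}{\mathrm{St}}

\begin{document}

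\title[A short proof of the geometric realization of $J$]
{A short proof of the geometric realization of the asymptotic affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bezrukavnikov--Karpov--Krylov and of Propp, conjectured by Qiu and Xi,
identifies each block of Lusztig's asymptotic affine Hecke algebra with the equivariant
$K$-group of the square of the $\BC^*$-fixed locus of a Springer fiber. We give a short
proof, with integral coefficients and for every connected reductive group. It uses no
categorical equivalence and no structure theorem for the asymptotic algebra. The main point
is that two elements have the form $1+O(v)$: the rescaled square of the sum of the
distinguished involutions of a cell, and an Euler class on the Slodowy variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The algebras $\CH$ and $J$}
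Let $G$ be a connected reductive group over $\BC$, with dual group $G^\vee$ and extended
affine Weyl group $W$. We write $\CH$ for the Hecke algebra of $W$ over
$\CA=\BZ[v,v^{-1}]$ and $\{C_w\}$ for its Kazhdan--Lusztig basis. Lusztig's asymptotic
algebra is a product $J=\bigoplus J_\bc$ over the two-sided cells $\bc\subset W$. It comes
with homomorphisms
\[
\phi^\bc\colon \CH\to \CJ_\bc:=J_\bc\otimes\CA .
\]
By \cite{L4}, two-sided cells correspond to $G^\vee$-orbits in the nilpotent cone
$\CN\subset\fg$. We write $J_e=J_\bc$ when $\bc$ corresponds to the orbit of $e$.

Let $\tN\to\CN$ be the Springer resolution and $\CB_e$ its fiber over $e$. Choose a
Jacobson--Morozov homomorphism $SL_2\to G^\vee$ for $e$. Let $Z_e$ be its centralizer and
$\gamma\colon\BC^*\to G^\vee$ its restriction to the diagonal torus, so that
$\operatorname{Ad}_{\gamma(t)}e=t^2e$. Then $Z_e\times\BC^*$ acts on $\CB_e$, the second
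factor through $\gamma$. The fixed locus $\CB_e^{\BC^*}$ is smooth and projective, so
convolution makes
\[
K_e:=K_{Z_e\times\BC^*}(\CB_e^{\BC^*}\times\CB_e^{\BC^*})
\]
a unital $\CA$-algebra.

\subsection{Two filtrations on $\CH$}\label{filtrations}
Number the nilpotent orbits $\BO_1,\dots,\BO_N$ in order of nondecreasing dimension, and let
$\bc_1,\dots,\bc_N$ be the corresponding cells. Let $\CH_k$ be the $\CA$-span of the $C_w$
with $w\in\bc_1\cup\dots\cup\bc_k$.

When $G^\vee$ has simply connected derived group, the theorem of Kazhdan--Lusztig and
Ginzburg identifies $\CH$ with $K_{G^\vee\times\BC^*}(\St)$, where $\St=\tN\times_\CN\tN$.
For $Y\subset\fg$ put $\St_Y=\St\times_{\fg}Y$. The set $Y_k=\BO_1\cup\dots\cup\BO_k$ is
closed, and the image of $K_{G^\vee\times\BC^*}(\St_{Y_k})$ in $\CH$ is a two-sided ideal
$I_k$. We set $\CH_0=I_0=0$.

\subsection{Main results}

\subsubsection{Statements}
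Our goal is a short proof of the following theorem. It was conjectured by Qiu and Xi
\cite{QX}, and proved by Bezrukavnikov, Karpov and Krylov \cite[Theorem A]{BKK} and by Propp
\cite[Theorem 1.5.2]{Pr}.

\begin{thmx}\label{A}
For every connected reductive $G$ and every $e\in\CN$, the $\CA$-algebras $J_e\otimes\CA$
and $K_e$ are isomorphic.
\end{thmx}

We prove two other statements on the way. The first gives the description of $\CJ_\bc$ as an
endomorphism ring that was found in \cite[Theorem B]{BKK}.

\begin{thmx}\label{B}
There is a central non-zero-divisor $p\in\CJ_\bc$ with $p\CJ_\bc\subset\phi^\bc(\CH)$.
Consequently, every endomorphism of the left $\CH$-module $\CJ_\bc$ is the right
multiplication by a unique element of $\CJ_\bc$.
\end{thmx}

The second is the part of Ginzburg's conjecture on cell ideals that we need. In \cite{BKK}
that conjecture is an input, taken from the work of Xi \cite{Xi} and Bezrukavnikov
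\cite[Theorem 55]{B2}.

\begin{thmx}\label{C}
If $G^\vee$ has simply connected derived group, then $I_k=\CH_k$ for all $k$.
\end{thmx}

\subsubsection{Idea of the proof and comparison with earlier work}
We keep three ideas of \cite{BKK}: the $\CH$--$K_e$-bimodule
$\CF_e=K_{Z_e\times\BC^*}(\CB_e\times\CB_e^{\BC^*})$, the closures of the graphs of the
limit maps, and the concluding Noetherian argument. We do not use any result of that paper.
Its three substantial steps are the following.
\begin{enumerate}
\item The endomorphisms of $\CJ_\bc$ are computed from the Bezrukavnikov--Ostrik description
of $J_\bc$ \cite{BO} and the noncommutative Springer resolution \cite{BL}.
\item Injectivity in the attractor filtration of $K$-theory is proved with the
Drinfeld--Gaitsgory degeneration \cite{DG}.
\item The cell and geometric filtrations are matched by \cite{Xi}, which relies on
\cite{BO,B1}, and by the equivalence of categories of \cite{B2}.
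\end{enumerate}
Propp's thesis develops a categorification of $J$, and it also builds on \cite{BO}.

Here (1) is replaced by the observation that $\phi^\bc(\CH)$ contains the left ideal
generated by an element of the form $1+O(v)$. An integral equation for this element produces
$p$. A single Euler class computation replaces (2). It remains valid modulo every integer,
so it also shows that $\CH/I_k$ is torsion-free. This reduces (3) to a question about simple
modules at one complex value of $v$, which is answered by the classical results of
\cite{KL,L4}. Thus none of \cite{B1,B2,BL,BO,DG} is needed.

The individual devices have precedents. The leading term of $\phi^\bc$ is what Lusztig uses
in \cite{L2} to invert his homomorphism $v$-adically, and formula \eqref{sandwich} below is
of a kind familiar from affine cellular algebras \cite{KX}. Deducing injectivity from an
Euler class is the method of Atiyah and Bott \cite{AB}. For the $K$-theory of the Slodowy
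variety see \cite{L6} and \cite[Appendix B]{TX}. Our proof of the inclusion
$I_k\subset\CH_k$ follows \cite[\S2.4]{Xi}, and \cite[\S3.1]{Xi} points out that freeness
over $\BZ$ is what separates the rational comparison from the integral one.

\subsection{Structure of the paper}
Section~\ref{gen} states the results that we quote. Sections~\ref{secB}, \ref{secC} and
\ref{secA} prove Theorems~\ref{B}, \ref{C} and \ref{A}, in that order. Sections~\ref{cells}
and~\ref{secB} apply to any $G$. Elsewhere we assume that $G^\vee$ has simply connected
derived group, until this assumption is removed in Section~\ref{isogeny}.

\section{Generalities on $\CH$, $J$ and $K$-theory}\label{gen}

\subsection{Cells and the ring $J_\bc$}\label{cells}
We use the relations $(T_s-v^2)(T_s+1)=0$ and the basis
$C_w=v^{-\ell(w)}\sum_yP_{y,w}(v^2)T_y$, and write $C_xC_y=\sum_zh_{x,y,z}C_z$. For a
two-sided cell $\bc$, let $\CH_\bc=\CH_{\leqslant\bc}/\CH_{<\bc}$ be the cell bimodule. We
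identify $\CH_\bc$ with $\CJ_\bc$ by sending $C_w$ to the basis element $t_w$, and denote the
two resulting actions of $\CH$ on $\CJ_\bc$ by a dot. The following facts are from
\cite{L1,L2}; see \cite[\S1]{L3} for extended affine Weyl groups.

\begin{itemize}
\item[(J1)] Each cell has a value $a(\bc)\in\BZ_{\geqslant0}$, and $\bc'<\bc$ implies
$a(\bc')>a(\bc)$. For $x,y,z\in\bc$ we have $v^{a(\bc)}h_{x,y,z}\in\BZ[v]$, and its constant
term is the coefficient of $t_z$ in $t_xt_y$.
\item[(J2)] The ring $J_\bc$ has unit $1=\sum t_d$, where $d$ runs over the finitely many
distinguished involutions in $\bc$. The maps $C_w\mapsto C_{w^{-1}}$ and
$t_w\mapsto t_{w^{-1}}$ are anti-automorphisms of $\CH$ and $J_\bc$. If $\tau(b)$ denotes
the sum of the coefficients of the $t_d$ in $b$, then $\tau(t_xt_y)$ is $1$ for $y=x^{-1}$
and $0$ otherwise.
\item[(J3)] For $h\in\CH$ and $b,b'\in\CJ_\bc$ we have $h\cdot(bb')=(h\cdot b)b'$ and
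$(bb')\cdot h=b(b'\cdot h)$.
\end{itemize}
The first identity in (J3) is \cite[2.4(d)]{L2}, and the anti-automorphisms turn it into the
second. By definition $\phi^\bc(h)=h\cdot1$. Hence $h\cdot b=\phi^\bc(h)b$.

The next lemma is well known; cf.\ \cite[Proposition 1.6]{L3} for part (a).

\begin{lemma}\label{finite}
\textup{(a)} $J_\bc$ is a finite module over a finitely generated central subring $R$.

\textup{(b)} The Jacobson radical of $\J_\bc:=J_\bc\otimes\BC$ is zero.
\end{lemma}

\begin{proof}
(a) By Bernstein's theorem \cite[Proposition 3.11]{L5}, the center $Z(\CH)$ is a finitely
generated ring and $\CH$ is a finite module over it. So the subquotient $\CJ_\bc$ is finite
over $Z(\CH)$. For $z\in Z(\CH)$ we have $\phi^\bc(z)b=z\cdot b=b\cdot z=b\phi^\bc(z)$ by
(J3). Now set $v=1$ and let $R$ be the image of $Z(\CH)$.

(b) By (a), $\J_\bc$ is finite over a finitely generated commutative $\BC$-algebra, so its
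radical is nilpotent. Extend $t_w^*=t_{w^{-1}}$ antilinearly. By (J2), $\tau(bb^*)>0$ for all
$b\ne0$. So for $b\neq0$ the self-adjoint elements $bb^*,(bb^*)^2,(bb^*)^4,\dots$ are all
nonzero, and $b$ is not in the radical.
\end{proof}

\subsection{Equivariant $K$-theory}\label{Ktheory}
All $K$-groups are Grothendieck groups of equivariant coherent sheaves, with integral
coefficients. The factor $\BC^*$ acts on $\fg$, and on the fibers of the cotangent bundle
$\tN$, by $t^{-2}$. The class of its tautological character is $v$. The isomorphism
$\CH\simeq K_{G^\vee\times\BC^*}(\St)$ is that of \cite[Theorem 7.2.5]{CG}; see also
\cite[\S3]{TX}.

We use the following standard facts \cite[\S\S5.2, 5.4]{CG}.
\begin{itemize}
\item For $X'\subset X$ closed, $K(X')\to K(X)\to K(X\setminus X')\to0$ is exact.
\item Pullback $K(X)\to K(\mathbb{A}^1\times X)$ is bijective.
\item For a closed embedding $i$ of smooth varieties with conormal bundle $N^*$, the map
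$i^*i_*$ is multiplication by $\lambda(N^*)=\sum_m(-1)^m[\bigwedge^mN^*]$.
\item For a variety over a homogeneous space, restriction to a fiber is bijective. The
equivariance on the fiber may be taken for a maximal reductive subgroup of the stabilizer.
\item Convolution $*$ over a smooth middle factor is associative. It commutes with proper
pushforward and with flat pullback in the outer factors.
\end{itemize}

\subsection{Standard modules and Lusztig's bijection}\label{standard}
Fix a transcendental number $v_0$ and embed $\CA$ in $\BC$ by $v\mapsto v_0$. Then
$\CJ_\bc\otimes_\CA\BC=\J_\bc$. Kazhdan and Lusztig attach to each nilpotent orbit a family
of finite-dimensional \emph{standard modules} over $\CH\otimes_\CA\BC$. We need two facts
about them.

\begin{itemize}
\item[(S1)] If $E$ is a standard module attached to $\BO_k$, then $I_{k-1}E=0$ and $I_kE=E$.
\item[(S2)] The pullback under $\phi^{\bc_k}$ of a simple $\J_{\bc_k}$-module is a standard
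module attached to $\BO_k$. Moreover $a(\bc_k)=\frac12(\dim\CN-\dim\BO_k)$.
\end{itemize}

Statement (S2) is Lusztig's theorem defining the bijection between cells and orbits
\cite[Theorems 4.2, 4.8]{L4}; see \cite[\S2.3]{Xi} for this formulation. Statement (S1) is
part of the Kazhdan--Lusztig classification.\footnote{The paper \cite{KL} uses topological
$K$-homology with complex coefficients. Like \cite{TX,Xi,BKK}, we quote it in algebraic
$K$-theory. The complexified ideals $I_k$ are the same in both theories, by localization and
the algebraicity of the homology of fixed loci in Springer fibers \cite[Theorem 3.9]{DLP}.}
For the vanishing see \cite[\S5]{KL} or \cite[2.2(a)]{Xi}. For the second equality, recall
that $E$ has a unique simple quotient $L$, and that $L$ determines the orbit
\cite[Theorem 7.12]{KL}. If $j$ is least with $I_jL\neq0$, then $L$ is a quotient of a
standard module attached to $\BO_j$ \cite[Proposition 5.13 and its proof]{KL}. So $j=k$, and
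$I_kE$ lies in no maximal submodule of $E$.

By (S2), the sequence $a(\bc_k)$ is nonincreasing. Hence, by (J1), each $\CH_k$ is a
two-sided ideal, and $\CH_k/\CH_{k-1}=\CH_{\bc_k}=\CJ_{\bc_k}$ as $\CH$-bimodules.

\section{Proof of Theorem \ref{B}}\label{secB}

\subsection{The element $\delta$}
Let $D=\sum C_d$, the sum over the distinguished involutions in $\bc$. Its image in
$\CH_\bc=\CJ_\bc$ is $1$. Let $\delta=1\cdot D$ be the image of $D^2$. If
$x\in\CH_{\leqslant\bc}$ has image $\bar x\in\CJ_\bc$, then the image of $xD$ equals both
$x\cdot1$ and $\bar x\cdot D$. So (J3) gives
\begin{equation}\label{sandwich}
\phi^\bc(x)=\bar x\,\delta .
\end{equation}
In particular $\CJ_\bc\delta\subset\phi^\bc(\CH)$. By (J1), the element $v^{a(\bc)}\delta$
lies in $J_\bc[v]$ and has constant term $(\sum t_d)^2=1$. Thus
\begin{equation}\label{leading}
v^{a(\bc)}\delta=1-v\varepsilon,\qquad\varepsilon\in J_\bc[v].
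\end{equation}
No element of $1+vJ_\bc[v]$ is a left or right zero divisor in $\CJ_\bc$, as one sees from
the lowest power of $v$ in a product.

\subsection{The element $p$}
By Lemma~\ref{finite}(a), there is an equation
$\varepsilon^n+r_1\varepsilon^{n-1}+\dots+r_n=0$ with $r_i\in R[v]$. Put
\[
P(X)=X^n+vr_1X^{n-1}+\dots+v^nr_n,\qquad p=P(1)\in1+vR[v].
\]
Then $p$ is central and is not a zero divisor. Since $P(v\varepsilon)=0$, the element
$p=P(1)-P(v\varepsilon)$ is a multiple of $1-v\varepsilon$ in the commutative ring
$R[v][\varepsilon]$. Hence $p\CJ_\bc\subset\CJ_\bc\delta\subset\phi^\bc(\CH)$.

Let $\varphi$ be an $\CH$-endomorphism of $\CJ_\bc$ and let $b\in\CJ_\bc$. Both $p$ and $pb$
lie in $\phi^\bc(\CH)$, so $p\varphi(b)=\varphi(pb)=pb\varphi(1)$. Cancelling $p$ gives
$\varphi(b)=b\varphi(1)$. \qed

\section{Proof of Theorem \ref{C}}\label{secC}

\subsection{Attractors in the Slodowy variety}\label{attractors}
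Fix $k$ and $e\in\BO_k$. Put $F=\CB_e^{\BC^*}$ and $M=Z_e\times\BC^*$. The map
$(z,t)\mapsto(z\gamma(t),t)$ identifies $M$ with a maximal reductive subgroup of the
stabilizer of $e$ in $G^\vee\times\BC^*$. Since $\BC^*\subset M$ acts trivially on $F$, we
have $K_e=K_{Z_e}(F\times F)[v,v^{-1}]$.

Let $\Sigma=e+\ker\operatorname{ad}f$ be the Slodowy slice, where $f$ is the opposite
nilpotent of the $\mathfrak{sl}_2$-triple \cite[\S7.4]{Sl}. It is $M$-stable, and
$\BC^*\subset M$ acts on $\Sigma-e$ with negative weights. The action map
$G^\vee\times\Sigma\to\fg$ is smooth. The slice meets $\BO_k$ transversally, in the single
point $e$, and every other orbit that it meets has larger dimension. Thus
\begin{equation}\label{slice}
\Sigma\cap Y_{k-1}=\varnothing,\qquad\Sigma\cap Y_k=\{e\}.
\end{equation}
The Slodowy variety $\Lambda=\tN\times_{\fg}\Sigma$ is smooth. Since the weights on
$\Sigma-e$ are negative, $\Lambda^{\BC^*}=F$, and a point $x\in\Lambda$ has a limit
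$\lim_{t\to0}tx$ exactly when $x\in\CB_e$.

Embed the flag variety equivariantly in $\BP(V)$ for a representation $V$ of $G^\vee$, and
let $V=\bigoplus V_i$ be the weight decomposition for $\gamma$. Define $M$-stable
subvarieties
\[
F_i=\CB_e\cap\BP(V_i),\qquad X_{\geqslant i}=\CB_e\cap\BP(V_{\geqslant i}),\qquad
X_i=X_{\geqslant i}\setminus X_{\geqslant i+1}.
\]
Then $F_i$ is a union of components of $F$, and $X_i$ is its attracting set in $\Lambda$.
Let $q_i\colon X_i\to F_i$ be the limit map. We apply the Bia{\l}ynicki-Birula theorem
\cite[Theorem 4.1]{BB} to the smooth variety $\Lambda$. It says that $X_i$ is smooth, and
that its tangent space at $x\in F_i$ is the part of $T_x\Lambda$ of nonnegative weight. So
\emph{the conormal bundle of $X_i$ in $\Lambda$ has positive weights along $F_i$}.

The $\BC^*$-action on $X_i$ extends to a morphism $\mathbb{A}^1\times X_i\to X_i$. This is a
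homotopy between the identity and $q_i$, and it is $M$-equivariant for the trivial action on
$\mathbb{A}^1$. By homotopy invariance, the pullbacks
\begin{equation}\label{homotopy}
\begin{aligned}
(q_i\times1)^*&\colon K_M(F_i\times F_j)\to K_M(X_i\times F_j),\\
(q_i\times q_j)^*&\colon K_M(F_i\times F_j)\to K_M(X_i\times X_j)
\end{aligned}
\end{equation}
are bijective.

\subsection{An Euler class computation}
The algebra $\CH$ acts on the left on $\CF_e=K_M(\CB_e\times F)$ and on
$K_M(\CB_e\times\CB_e)$, by convolution over $\tN$. Convolution over $F$ gives a commuting
right action of $K_e$ on $\CF_e$. We now define four $\CA$-linear maps
\[
K_e\xrightarrow{\ \alpha\ }\CF_e\xrightarrow{\ \beta\ }K_M(\CB_e\times\CB_e)
\xrightarrow{\ \pi\ }I_k/I_{k-1}\subset\CH/I_{k-1}\xrightarrow{\ r\ }K_e .
\]

Let $\Gamma_i\subset X_{\geqslant i}\times F_i$ be the closure of the graph of $q_i$. Put
$\xi=\sum_i[\mathcal{O}_{\Gamma_i}]\in\CF_e$, and let $\xi'\in K_M(F\times\CB_e)$ be its
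transpose. Set
\[
\alpha(y)=\xi*y,\qquad\beta(m)=m*\xi' .
\]
By associativity, $\alpha$ is right $K_e$-linear and $\beta$ is left $\CH$-linear.

Restriction to the fiber over $e$ identifies $K_{G^\vee\times\BC^*}(\St_{\BO_k})$ with
$K_M(\CB_e\times\CB_e)$. So the exact sequence for $\St_{Y_{k-1}}\subset\St_{Y_k}$ yields a
\emph{surjection} $\pi$. It is left $\CH$-linear, because the embeddings and restrictions
involved change only the second factor of $\tN\times_\CN\tN$.

Finally, restriction of equivariant sheaves from $\St$ to $\St_\Sigma$ is exact, since
$G^\vee\times\Sigma\to\fg$ is smooth. Follow it by pushforward to $\Lambda\times\Lambda$ and
by (derived) pullback to $F\times F$. By \eqref{slice}, the resulting map $\CH\to K_e$ kills
$I_{k-1}$; this defines $r$. Also by \eqref{slice}, $r\pi$ is the composition of pushforward
and pullback
\[
K_M(\CB_e\times\CB_e)\to K_M(\Lambda\times\Lambda)\to K_M(F\times F).
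\]

\begin{prop}\label{key}
\textup{(a)} The maps $\alpha$, $\beta$ and $\pi$ are bijective.

\textup{(b)} For every $k$, the $\CA$-module $\CH/I_k$ is torsion-free.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $y\in K_M(F_i\times F_j)$. Over $X_i$ the variety $\Gamma_i$ is the
graph of $q_i$, and convolution with a graph is pullback. Therefore:
\begin{itemize}
\item $\alpha(y)$ is the pushforward of a class on $X_{\geqslant i}\times F_j$ whose
restriction to $X_i\times F_j$ is $(q_i\times1)^*y$;
\item $\beta\alpha(y)$ is the pushforward of a class on
$X_{\geqslant i}\times X_{\geqslant j}$ whose restriction to $X_i\times X_j$ is
$(q_i\times q_j)^*y$.
\end{itemize}
Add the strata one at a time, in decreasing lexicographic order of $(i,j)$. The partial
unions are closed, so their exact sequences and \eqref{homotopy} show that $\alpha$ and
$\beta\alpha$ are surjective. Hence $\beta$ is surjective too.

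\textbf{Step 2.} We claim that $u=r\pi\beta\alpha$ induces an injective endomorphism of
$K_e/nK_e$ for every integer $n\geqslant0$.

Let $y$ be as in Step 1. The component of $u(y)$ on $F_{i'}\times F_{j'}$ vanishes unless
$i'\geqslant i$ and $j'\geqslant j$, for otherwise $F_{i'}\times F_{j'}$ is disjoint from
$X_{\geqslant i}\times X_{\geqslant j}$. So $u$ is block triangular. To find its diagonal
block, restrict to the open set
$(\Lambda\setminus X_{\geqslant i+1})\times(\Lambda\setminus X_{\geqslant j+1})$. It contains
$X_i\times X_j$ as a smooth closed subvariety, with conormal bundle $N^*$, say. By Step 1 and
the self-intersection formula, the diagonal block is multiplication by
$\lambda(N^*|_{F_i\times F_j})$. The weights of this bundle are positive, so
\[
\lambda(N^*|_{F_i\times F_j})\in1+vK_{Z_e}(F_i\times F_j)[v].
\]
Multiplication by such an element preserves the lowest term of a Laurent polynomial with
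coefficients in $K_{Z_e}(F_i\times F_j)\otimes\BZ/n$. This proves the claim.

Taking $n=0$, we see that the composition of the three surjections $\alpha,\beta,\pi$ is
injective. This proves (a).

\textbf{Step 3.} We show by induction on $k$ that $\CH/I_k$ has no $\BZ$-torsion. The case
$k=0$ is clear. Let $x\in\CH/I_{k-1}$ and $n>0$ satisfy $nx\in I_k/I_{k-1}$, and write
$nx=\pi\beta\alpha(y)$. Then $u(y)=nr(x)$, so $y=ny'$ for some $y'$ by Step 2. By the
induction hypothesis $x=\pi\beta\alpha(y')\in I_k/I_{k-1}$, as required.

Now $K_e\simeq I_k/I_{k-1}\subset\CH/I_{k-1}$ has no $\BZ$-torsion. As
$K_e=K_{Z_e}(F\times F)[v,v^{-1}]$, a look at lowest terms shows that it has no
$\CA$-torsion. This holds for all $k$. Since $\CH/I_k$ is filtered with quotients
$I_j/I_{j-1}$, $j>k$, part (b) follows.
\end{proof}

\subsection{Comparison of the filtrations}
We first show that $I_k\subset\CH_k$. Suppose that $x\in I_k$ lies in
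$\CH_j\setminus\CH_{j-1}$ with $j>k$. Put $\bc=\bc_j$ and let $\bar x\ne0$ be the image of
$x$ in $\CH_j/\CH_{j-1}=\CJ_\bc$. The ideal $\CH_{j-1}$ acts on this quotient by zero, so
\eqref{sandwich} and \eqref{leading} give $\phi^\bc(x)=\bar x\delta\neq0$. This element
remains nonzero in $\J_\bc$, because $v_0$ is transcendental. But it kills every simple
$\J_\bc$-module, by (S1) and (S2). This contradicts Lemma~\ref{finite}(b).

We prove equality by induction on $k$. Assume that $I_{k-1}=\CH_{k-1}$, and put $\bc=\bc_k$.
Since $I_k\CH_k\subset I_k$, we have
\[
\phi^\bc(I_k)\CJ_\bc\subset I_k/I_{k-1}\subset\CH_k/\CH_{k-1}=\CJ_\bc .
\]
So $(\CH_k/I_k)\otimes_\CA\BC$ is a quotient of $\J_\bc/\mathfrak r$, where $\mathfrak r$ is
the right ideal $\phi^\bc(I_k)\J_\bc$. By (S1) and (S2), $\mathfrak rE=E$ for every simple
left $\J_\bc$-module $E$.

This forces $\mathfrak r=\J_\bc$. Otherwise the right module $\J_\bc/\mathfrak r$ has a
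simple quotient. It is finite-dimensional by Lemma~\ref{finite}(a), so it is the dual of a
simple left module $E$. The image of $1$ is then a nonzero functional on $E$ that vanishes on
$\mathfrak rE=E$, which is absurd.

Hence $(\CH_k/I_k)\otimes_\CA\BC=0$. Since $\CA\to\BC$ is injective and
$\CH_k/I_k\subset\CH/I_k$ is torsion-free by Proposition~\ref{key}(b), we get $\CH_k=I_k$.
\qed

\section{Proof of Theorem \ref{A}}\label{secA}

\subsection{The case of a simply connected derived group}\label{sc}
Let $e\in\BO_k$ and $\bc=\bc_k$. Proposition~\ref{key}(a) and Theorem~\ref{C} give an
isomorphism of left $\CH$-modules
\[
\iota=\pi\beta\colon\ \CF_e\xrightarrow{\ \sim\ }I_k/I_{k-1}=\CH_k/\CH_{k-1}=\CJ_\bc .
\]
The right action of $K_e$ on $\CF_e$ commutes with $\CH$. So Theorem~\ref{B} provides a
unital homomorphism of $\CA$-algebras $\theta\colon K_e\to\CJ_\bc$ such that
\[
\iota(m*y)=\iota(m)\,\theta(y)\qquad(m\in\CF_e,\ y\in K_e).
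\]
Put $\eta=\iota(\xi)$. The map $y\mapsto\eta\,\theta(y)$ equals $\iota\alpha$, so it is a
bijection $K_e\to\CJ_\bc$. In particular, left multiplication by $\eta$ is a surjective
endomorphism of $\CJ_\bc$, which is a Noetherian $R[v,v^{-1}]$-module by
Lemma~\ref{finite}(a). It is therefore bijective, and hence so is $\theta$.

\begin{remark}
The element $\eta$ is invertible, so $\Theta(y)=\eta\,\theta(y)\eta^{-1}$ is also an
isomorphism. We have $\iota(\xi*y)=\Theta(y)\eta$ and $\iota(h*\xi)=\phi^\bc(h)\eta$. Thus,
if $K_e$ is identified with $\CJ_\bc$ by $\Theta$, Lusztig's homomorphism is determined by
$h*\xi=\xi*\phi^\bc(h)$. This recovers its description in \cite[\S4.3]{BKK}.
\end{remark}

\subsection{The general case}\label{isogeny}
We use the usual grading by central characters (cf.\ \cite[(1.3)]{Xie}). Write
$G^\vee=\widetilde G^\vee/C$, where $\widetilde G^\vee$ has simply connected derived group
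and $C$ is finite and central. Mark the objects attached to $\widetilde G^\vee$ with a tilde.
The varieties $\St$, $\CB_e$ and $F$ do not change, and $Z_e=\widetilde Z_e/C$.

The group $W$ is normal in $\widetilde W$, with quotient the character group $\widehat C$.
Each coset contains an element of length zero, and the cell of $W$ attached to $e$ is
$\tilde\bc\cap W$. Give $C_w$ and $t_w$ the degree $wW$. Then $\widetilde\CH$ and
$\widetilde J_e$ are $\widehat C$-graded rings, and the degree zero part of $\widetilde J_e$
is $J_e$.

The group $C$ acts trivially on all our varieties, so their equivariant $K$-groups are also
$\widehat C$-graded. The degree zero part of $\widetilde K_e$ is $K_e$. The two gradings of
$\widetilde\CH=K_{\widetilde G^\vee\times\BC^*}(\St)$ agree, once the sign of the
identification $\widetilde W/W\simeq\widehat C$ is chosen suitably. Indeed, the generators
$T_s$ of the finite Hecke algebra have degree zero for both, and the Bernstein generator of
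weight $\mu$ is the line bundle of weight $\pm\mu$ on the diagonal, with a sign independent
of $\mu$.

The class $\xi'$ has degree zero, so $\iota=\pi\beta$ preserves degrees. Hence so does
$\theta(y)=\iota(\iota^{-1}(1)*y)$. The degree zero part of the isomorphism
$\theta\colon\widetilde K_e\to\widetilde J_e\otimes\CA$ of Section~\ref{sc} is the required
isomorphism $K_e\simeq J_e\otimes\CA$. \qed

\end{document}
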